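\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hd}[1]{\par\medskip\noindent{\scshape #1.}\ }
\newcommand{\eop}{\hspace*{\fill}$\Box$\par\medskip}
\begin{document}

\begin{center}
{\bf\Large Generic conformally flat hypersurfaces and surfaces\\[1mm] in the 3-sphere via two flat connections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract} \ We give a short proof of Suyama's two theorems relating generic conformally flat hypersurfaces in $\R^4$ to analytic surfaces in $S^3$. The first theorem assigns to a Guichard net a 5-dimensional set of initial data, each of which gives a surface in $S^3$ that evolves into the Gauss map of a hypersurface. The second recognizes such surfaces by their first fundamental form. We work with the two flat connections defined by the rotation coefficients. Nine of the structure equations form a first order Cauchy--Kovalevskaya system, and the Bianchi identities propagate the others. The third order equations of conformal flatness are never written down.

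\section{Introduction}

This paper gives a short proof of the two main theorems of Suyama \cite{su}, which reduce the local theory of generic conformally flat hypersurfaces in $\R^4$ to a theory of surfaces in $S^3$. Generic means that the three principal curvatures are distinct. Cartan \cite{ca} showed that a conformally flat hypersurface of dimension $n\ge4$ has a principal curvature of multiplicity at least $n-1$. For $n=3$ generic examples exist, and Hertrich-Jeromin \cite{hj1} showed that they carry the special coordinates described below.

All functions and maps are real-analytic. Let $V\subset\R^2$ be a simply connected domain, $I\ni0$ an open interval and $U=V\times I$. We identify $V$ with $V\times\{0\}$. A function $\varphi(x,y,z)$ with $\sin\varphi\cos\varphi\ne0$ defines a metric
\begin{equation}\label{g}
g=\cos^2\varphi\,dx^2+\sin^2\varphi\,dy^2+dz^2 .
\end{equation}
Let $f$ be a hypersurface in $\R^4$ with Gauss map $N$, parametrized by curvature lines, so that $N_x=-\kappa_1f_x$, $N_y=-\kappa_2f_y$ and $N_z=-\kappa_3f_z$. We say that $f$ {\it has the Guichard net} $g$ if its first fundamental form is $I_f=e^{2P}g$ and
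\begin{equation}\label{kap}
\kappa_1=\kappa_3+\varepsilon e^{-P}\tan\varphi,\qquad
\kappa_2=\kappa_3-\varepsilon e^{-P}\cot\varphi,\qquad \varepsilon=\pm1 .
\end{equation}
This is the canonical principal Guichard net of \cite{su}. By (\ref{kap}), $f$ is generic and $\kappa_3$ is its middle principal curvature.

Now fix $g$, and let $\bar P,\bar P_z$ be two independent functions on a domain $V'\subset V$. Put $u=e^{-\bar P}$ and $u_z=-u\bar P_z$. Evaluating $\varphi$ and its derivatives at $z=0$, define
\begin{equation}\label{k3}
\bar\kappa_3=\tan\varphi\,u_{xx}-\frac{\cos2\varphi}{\cos^2\varphi}\,\varphi_xu_x
-\cot\varphi\,u_{yy}+\frac{\cos2\varphi}{\sin^2\varphi}\,\varphi_yu_y+\varphi_{zz}u-\varphi_zu_z ,
\end{equation}
and $\bar\kappa_1=\bar\kappa_3+u\tan\varphi$, $\bar\kappa_2=\bar\kappa_3-u\cot\varphi$. We call $(\bar P,\bar P_z)$ {\it admissible} if there is an orthonormal frame field $(X_1,X_2,X_3,\phi)$ of $\R^4$ on $V'$ such that
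\begin{align*}
&{\rm(a)}& \phi_x&=-\bar\kappa_1e^{\bar P}\cos\varphi\,X_1, & \phi_y&=-\bar\kappa_2e^{\bar P}\sin\varphi\,X_2,\\
&{\rm(b)}& (X_2)_x&=\frac{(e^{\bar P}\cos\varphi)_y}{e^{\bar P}\sin\varphi}\,X_1, & (X_1)_y&=\frac{(e^{\bar P}\sin\varphi)_x}{e^{\bar P}\cos\varphi}\,X_2,\\
&{\rm(c)}& (X_3)_x&=(\bar P_z\cos\varphi-\varphi_z\sin\varphi)X_1, & (X_3)_y&=(\bar P_z\sin\varphi+\varphi_z\cos\varphi)X_2 .
\end{align*}
By (a), the derivatives in (b) and (c) are also the covariant derivatives in $S^3$ along $\phi$. The map $\phi:V'\to S^3$ is a surface, that is, an immersion, where $\bar\kappa_1\bar\kappa_2\neq0$.

\hd{Main Theorem 1} {\it Let $g$ be conformally flat on $U$, and let $o\in V$. Then the following hold.

{\rm(1)} The map $(\bar P,\bar P_z)\mapsto w:=(\bar P,\bar P_x,\bar P_y,\bar P_z,\bar\kappa_3)(o)$ is a bijection from the germs at $o$ of admissible pairs onto $\R^5$. For an open dense set of $w$, the map $\phi$ is a surface near $o$.

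{\rm(2)} Let a pair be admissible on $V'\ni o$. Then $\bar P$, $\bar\kappa_i$ and $(X_1,X_2,X_3,\phi)$ extend to functions $P$, $\kappa_i$ and an orthonormal frame field $(X_1,X_2,X_3,N)$ on $U\setminus Z$, with $P_z=\bar P_z$ on $V'$. Here $Z$ is a discrete set disjoint from $V'$, and it is empty for almost every $w$. Each map $\phi^z:=N(\cdot,\cdot,z)$ satisfies {\rm(a), (b), (c)} with $P,P_z,\kappa_i,\varphi,\varphi_z$ taken at height $z$.

{\rm(3)} There is a map $f:U\setminus Z\to\R^4$ with
\begin{equation}\label{df}
df=e^P(\cos\varphi\,X_1\,dx+\sin\varphi\,X_2\,dy+X_3\,dz).
\end{equation}
It is a generic conformally flat hypersurface with the Guichard net $g$, first fundamental form $e^{2P}g$, principal curvatures $\kappa_i$ and Gauss map $N$. No other extension has these properties.}

\medskip
In \cite{su} the theorem is stated for a 2-metric $\hat g$ in a class $Met^0$ and a number $t\ne0$. That class comes from \cite{bhs}, and its defining property is that $\hat g$ and $t$ determine an analytic conformally flat metric $g^t$ of the form (\ref{g}). Suyama's statement is the case $g=g^t$, with the surfaces $f^z=f(\cdot,\cdot,z)$. The description of all admissible pairs above needs no hypothesis on $\varphi_z$, $\varphi_{xz}$ or $\varphi_{yz}$.

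The second theorem starts from a surface alone. Recall from \cite{hsuy} that the {\it dual} of a conformally flat hypersurface $f$ is defined by $df^*=df\circ S$, where $S$ is the Schouten endomorphism of $I_f$.

\hd{Main Theorem 2} {\it Let $\phi:V\to S^3$ be a surface in curvature line coordinates. Write $d\phi=-a_1X_1dx-a_2X_2dy$ with $X_1,X_2$ orthonormal, and let $X_3$ be a unit normal in $S^3$. Suppose that functions $\varphi,\bar P$ on $V$, with $\sin\varphi\cos\varphi\ne0$, satisfy
\begin{gather}
a_1\sin\varphi-a_2\cos\varphi=\varepsilon\in\{1,-1\},\label{c1}\\
(a_1)_x=-\varphi_xa_2+\bar P_xa_1,\qquad (a_2)_y=\varphi_ya_1+\bar P_ya_2.\label{c2}
\end{gather}
Then the following hold.

{\rm(1)} The data $\varphi,\bar P,X_i,\phi$ extend uniquely to $\varphi,P,X_i,N$ near $V$ in $\R^3$ so that {\rm(\ref{df})} defines a hypersurface $f$ with the Guichard net {\rm(\ref{g})} and Gauss map $N$. The hypersurface is generic and conformally flat, and $\phi^z=N(\cdot,\cdot,z)$ is an evolution of surfaces issuing from $\phi$.

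{\rm(2)} The dual $f^*$ is given by {\rm(\ref{df})} with the same $X_i$ and other functions $\varphi^*,P^*$. Their restrictions $\varphi^*,\bar P^*$ to $V$ satisfy {\rm(\ref{c2})}, and {\rm(\ref{c1})} with $-\varepsilon$ in place of $\varepsilon$. At its regular points $f^*$ is a generic conformally flat hypersurface with Gauss map $N$ and the Guichard net defined by $\varphi^*$. For both $f$ and $f^*$, the principal curvature in the $z$-direction is the middle one.}

\medskip
The condition $\sin\varphi\cos\varphi\ne0$ and the restriction to regular points of $f^*$ are implicit in \cite{su}; see the Remark in \S5.

The proofs in \cite{su} rest on the third order equations for $\varphi$ that express conformal flatness, a second order evolution equation for $e^{-P}$, and seven explicit differential identities. The dimension count there quotes the existence theorem of \cite{hj1}. The second theorem also needs a comparison of 3-jets along $V$ and an evolution theorem from \cite{bhs}. None of these is used here.

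Instead we take the rotation coefficients as unknowns. They define two connections (\S2). Once nine evolution equations are imposed, every remaining equation is a component of the curvature, or of one covariant derivative, {\it tangent to the planes $z={\rm const}$}. The Bianchi identities then propagate these equations without computation (\S3). In \S4 we show that an admissible pair is determined by five numbers and that any five numbers occur, which proves Main Theorem 1. In \S5 we deduce Main Theorem 2 by differentiating (\ref{c1}) once.

We close the introduction with the sources of the ideas. The Lorentzian relations (\ref{lor}), the equations $\nabla h=\nabla a=0$ and the criterion for conformal flatness in Proposition 2.2 are due to Canevari and Tojeiro \cite{ct}. The dual is from \cite{hsuy}, and Szewieczek \cite{sz} describes the corresponding triples of Combescure transforms for Guichard nets. The light cone construction in Theorem 2 adapts that of Hertrich-Jeromin \cite{hj1,hj2}; see also \cite[\S16.3]{bc}. Pairs of flat connections like ours belong to the theory of curved flats \cite{fp,bdpt,dt}, whose analytic Cauchy problem with data on a regular line is treated in \cite{tw}. Propagating constraints by Bianchi identities is a standard device in gauge theory and relativity. Our contribution is the formulation of Suyama's problem in these terms, with data on a coordinate surface, and the resulting proofs.

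\section{Preliminaries}

In this section we set up the structure equations. Besides the theorems of Frobenius and Cauchy--Kovalevskaya, the paper uses three classical facts.
\begin{itemize}\itemsep0pt
\item (Weyl--Schouten; see \cite{hj2}.) A 3-metric is conformally flat if and only if its Schouten tensor $S={\rm Ric}-\frac14{\rm scal}\cdot{\rm Id}$ is a Codazzi tensor.
\item (Kuiper \cite{ku}.) A simply connected conformally flat 3-manifold has a conformal immersion into $S^3$.
\item Smooth solutions of an analytic elliptic equation are analytic.
\end{itemize}

\subsection{Rotation coefficients and two connections}

Write $(x_1,x_2,x_3)=(x,y,z)$, $\partial_i=\partial/\partial x_i$ and $(s_1,s_2,s_3)=(1,1,-1)$. We give $\R^3$ the Lorentzian product $\langle v,v'\rangle=\sum s_iv_iv_i'$. Sums run from 1 to 3.

Let $\beta_{ij}$ ($i\ne j$) and $a=(a_1,a_2,a_3)$ be arbitrary functions. Define a skew $4\times4$ matrix $\omega$ and a $3\times3$ matrix $\eta$ of 1-forms, both with zero diagonal, by
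\begin{equation}\label{forms}
\omega_{ij}=\beta_{ij}dx_j-\beta_{ji}dx_i,\qquad \omega_{i4}=a_idx_i,\qquad
\eta_{ij}=\beta_{ji}dx_j-s_is_j\beta_{ij}dx_i .
\end{equation}
Since $s_i\eta_{ij}=-s_j\eta_{ji}$, the connection $\nabla v=dv-\eta v$ preserves $\langle\,,\rangle$. Its components are
\begin{equation}\label{nab}
(\nabla_iv)_j=\partial_iv_j-\beta_{ij}v_i\quad(j\ne i),\qquad
(\nabla_iv)_i=\partial_iv_i+s_i\sum_{j\ne i}s_j\beta_{ij}v_j .
\end{equation}
From $\omega_{ij}\wedge dx_j=\eta_{ij}\wedge dx_i$ we get
\begin{equation}\label{tor}
d(v_idx_i)-\sum_j\omega_{ij}\wedge v_jdx_j=(\nabla v)_i\wedge dx_i .
\end{equation}
Let $X=(X_1,X_2,X_3,N)^T$ be a frame field with $dX=\omega X$. Then (\ref{tor}) gives
\begin{equation}\label{closed}
\nabla v=0\quad\Longrightarrow\quad \sum v_iX_i\,dx_i\ \text{ is closed}.
\end{equation}

Put $\Omega=d\omega-\omega\wedge\omega$, $\Theta=d\eta-\eta\wedge\eta$ and $\tau=\nabla a$. The matrices $\Omega$ and $\Theta$ have zero diagonal. For $\{i,j,k\}=\{1,2,3\}$, expanding (\ref{forms}) gives
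\begin{equation}\label{curv}
\begin{aligned}
\Omega_{ij}&=G_{ij}\,dx_i\wedge dx_j+dx_k\wedge(D_{ij}dx_j-D_{ji}dx_i),\qquad \Omega_{i4}=\tau_i\wedge dx_i,\\
\Theta_{ij}&=s_iL_{ij}\,dx_i\wedge dx_j+dx_k\wedge(D_{ji}dx_j-s_is_jD_{ij}dx_i),
\end{aligned}
\end{equation}
where
\begin{align*}
D_{ij}&=\partial_k\beta_{ij}-\beta_{ik}\beta_{kj},\\
G_{ij}=G_{ji}&=\partial_i\beta_{ij}+\partial_j\beta_{ji}+\beta_{ki}\beta_{kj}+a_ia_j,\\
L_{ij}=L_{ji}&=s_i\partial_i\beta_{ji}+s_j\partial_j\beta_{ij}+s_k\beta_{ik}\beta_{jk}.
\end{align*}
Note that the same $D_{ij}$ occur in both curvatures. For any $v$, the Bianchi identities read
\begin{equation}\label{bi}
d\Omega=\omega\wedge\Omega-\Omega\wedge\omega,\qquad
d\Theta=\eta\wedge\Theta-\Theta\wedge\eta,\qquad
d(\nabla v)=\eta\wedge\nabla v-\Theta v .
\end{equation}

\subsection{The Guichard condition as a null vector}

Let $h=e^P(\cos\varphi,\sin\varphi,1)$ and $m=(\sin\varphi,-\cos\varphi,0)$. Then $h$ is null, and $h^\perp$ is spanned by $h$ and $m$. So the relations
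\begin{equation}\label{lor}
\langle a,h\rangle=0,\qquad\langle a,a\rangle=1
\end{equation}
say that $a\in\R h+\varepsilon m$, where $\varepsilon=a_1\sin\varphi-a_2\cos\varphi=\pm1$. When $h_1h_2\ne0$, this is exactly (\ref{kap}) for $\kappa_i=a_i/h_i$.

Given (\ref{lor}), the Lorentzian plane $a^\perp$ contains a unique null vector $h^*$ with $\langle h,h^*\rangle=-1$. Expanding the standard basis of $\R^3$ in the basis $a,h,h^*$ gives
\begin{equation}\label{comp}
a_ia_j-h_ih_j^*-h_i^*h_j=s_i\delta_{ij}\qquad(1\le i,j\le3).
\end{equation}

We have $\partial_ih=(\partial_iP)h-e^P(\partial_i\varphi)m$. Comparing this with $\eta(\partial_i)h$, we see that $\nabla_ih=0$ is equivalent to the $i$-th line of
\begin{equation}\label{par}
\begin{aligned}
P_x&=\beta_{13}\cos\varphi,& \varphi_x&=\beta_{12}-\beta_{13}\sin\varphi,\\
P_y&=\beta_{23}\sin\varphi,& \varphi_y&=\beta_{23}\cos\varphi-\beta_{21},\\
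P_z&=\beta_{31}\cos\varphi+\beta_{32}\sin\varphi,\qquad& \varphi_z&=\beta_{32}\cos\varphi-\beta_{31}\sin\varphi .
\end{aligned}
\end{equation}
When $h_1h_2\neq0$, these equations are solved uniquely by $\beta_{ij}=\partial_ih_j/h_i$.

\hd{Lemma 2.1} {\it Assume {\rm(\ref{lor})} and $h_1h_2\ne0$, and fix $i$. If $\nabla_ih=0$ and $\partial_ia_j=\beta_{ij}a_i$ for one $j\ne i$, then $\nabla_ia=\nabla_ih^*=0$.}

\hd{Proof} By (\ref{lor}), $\nabla_ia$ is orthogonal to $a$ and $h$, so it is a multiple of $h$. Its $j$-th component is zero and $h_j\neq0$, so it vanishes. Then $\nabla_ih^*$ is orthogonal to $a$, $h$ and $h^*$. \eop

\subsection{Hypersurfaces with a Guichard net}

Let $f$ have the Guichard net $g$, with $I_f=e^{2P}g$. Its {\it data} are
\[
h=e^P(\cos\varphi,\sin\varphi,1),\quad a_i=\kappa_ih_i,\quad \beta_{ij}=\partial_ih_j/h_i,\quad X_i=\partial_if/h_i,\quad X=(X_1,X_2,X_3,N)^T .
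\]

\hd{Proposition 2.2} {\it For such a hypersurface the following hold.

{\rm(1)} $dX=\omega X$, the fields $h,a,h^*$ are parallel, and $\Omega$, $\Theta$, $\tau$ vanish.

{\rm(2)} $f$ is conformally flat, and $df\circ S=\sum h_i^*X_i\,dx_i$.

{\rm(3)} If $\varepsilon=1$, then $\kappa_3$ equals the right-hand side of {\rm(\ref{k3})} with $u=e^{-P}$.}

\hd{Proof} (1) We have $\nabla h=0$, so by (\ref{tor}) the $\omega_{ij}$ are the Levi-Civita forms of the coframe $h_idx_i$. Also $dN=-\sum a_iX_idx_i$. Hence $dX=\omega X$ and $\Omega=0$. The equations $\Omega_{j4}=0$ say that $\partial_ia_j=\beta_{ij}a_i$ for $i\neq j$. By Lemma 2.1 the basis $h,a,h^*$ is parallel, and so $\Theta=0$.

(2) Put $\sigma_i=h_i^*/h_i$. By (\ref{comp}), $\kappa_i\kappa_j=\sigma_i+\sigma_j$ for $i\ne j$. By the Gauss equation the curvature tensor is diagonal with sectional curvatures $\kappa_i\kappa_j$, so $S\partial_i=\sigma_i\partial_i$. Thus $df\circ S=\sum h_i^*X_idx_i$, which is closed by (\ref{closed}). The tangential part of $d(df\circ S)=0$ is the Codazzi equation for $S$.

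(3) Insert $G_{13}=G_{23}=0$ into $a_3=a_1a_3\sin\varphi-a_2a_3\cos\varphi$. This gives
\begin{align*}
a_3={}&[\cos\varphi\,\beta_{12}\beta_{13}-\sin\varphi\,\partial_x\beta_{13}]
+[\cos\varphi\,\partial_y\beta_{23}-\sin\varphi\,\beta_{21}\beta_{23}]\\
&+[\cos\varphi\,\partial_z\beta_{32}-\sin\varphi\,\partial_z\beta_{31}].
\end{align*}
By (\ref{par}) the three brackets are
\[
\tan\varphi\,(P_x^2-P_{xx})+(1-\tan^2\varphi)\varphi_xP_x,\quad
\cot\varphi\,(P_{yy}-P_y^2)+(1-\cot^2\varphi)\varphi_yP_y,\quad
\varphi_{zz}+\varphi_zP_z .
\]
Multiplying by $u=e^{-P}$ gives (\ref{k3}). \eop

\section{Determination of hypersurfaces from data on a plane}

In this section we extend data from the plane $z=0$ to a hypersurface. The pull-backs of $\omega,\eta,\Omega,\Theta,\tau$ to this plane depend only on the values of $\beta_{ij}$ and $a$ there.

\hd{Definition} An {\it initial configuration} on a domain in the plane consists of an orthonormal frame field $X=(X_1,X_2,X_3,\phi)^T$, functions $\beta_{ij}$, and fields $h=e^{\bar P}(\cos\varphi,\sin\varphi,1)$ and $a$. We require $h_1h_2\ne0$, the relations (\ref{lor}), the equations $\nabla_1h=\nabla_2h=0$, and
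\begin{equation}\label{fr}
\begin{aligned}
\phi_x&=-a_1X_1,\qquad& (X_2)_x&=\beta_{21}X_1,\qquad& (X_3)_x&=\beta_{31}X_1,\\
\phi_y&=-a_2X_2,& (X_1)_y&=\beta_{12}X_2,& (X_3)_y&=\beta_{32}X_2 .
\end{aligned}
\end{equation}

Orthonormality determines $(X_1)_x$ and $(X_2)_y$ from (\ref{fr}). So (\ref{fr}) is the equation $dX=\omega X$ on the plane. Note also that $X$ and $h$ determine $\beta_{ij}$ and $a$, by (\ref{fr}), (\ref{par}) and $\langle a,h\rangle=0$.

\hd{Lemma 3.1} {\it For an initial configuration, the pull-backs of $\Omega$, $\Theta$, $\tau$ to the plane vanish.}

\hd{Proof} From $dX=\omega X$ we get $\Omega=0$ on the plane. The entries $\Omega_{14}$ and $\Omega_{24}$ give $\partial_ya_1=\beta_{21}a_2$ and $\partial_xa_2=\beta_{12}a_1$. By Lemma 2.1 the basis $h,a,h^*$ is parallel on the plane. \eop

\hd{Theorem 1} {\it Every initial configuration on $V$ is the restriction of the data of a hypersurface with a Guichard net, defined near $V$. The germ of this hypersurface along $V$ is unique up to translation.}

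\hd{Proof} {\scshape Step 1} (evolution). Consider the nine equations
\begin{equation}\label{ev}
D_{12}=D_{21}=G_{13}=G_{23}=L_{13}=L_{23}=0,\qquad \tau(\partial_z)=0 .
\end{equation}
With $\{i,j\}=\{1,2\}$, they read
\begin{gather*}
\partial_z\beta_{ij}=\beta_{i3}\beta_{3j},\qquad
\partial_z\beta_{3i}=-\partial_i\beta_{i3}-\beta_{ji}\beta_{j3}-a_ia_3,\qquad
\partial_z\beta_{i3}=\partial_i\beta_{3i}+\beta_{ij}\beta_{3j},\\
\partial_za_i=\beta_{3i}a_3,\qquad \partial_za_3=\beta_{31}a_1+\beta_{32}a_2 .
\end{gather*}
This is a Cauchy--Kovalevskaya system for the nine unknowns. It has a unique solution with the given values on $V$. We take its domain $W\supset V$ to meet each vertical line over $V$ in an interval, so that $W$ is simply connected.

{\scshape Step 2} (the other equations). By (\ref{curv}) and (\ref{ev}), every coefficient of $\Omega$, $\Theta$, $\tau$ is zero or, up to sign, one of the twelve functions
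\begin{equation}\label{tw}
G_{12},\ D_{31},\ D_{32};\qquad L_{12},\ D_{13},\ D_{23};\qquad \tau_i(\partial_x),\ \tau_i(\partial_y)\quad(i=1,2,3).
\end{equation}
Up to sign, the first three are the entries $12$, $13$, $23$ of $\Omega(\partial_x,\partial_y)$, and the next three are the same entries of $\Theta(\partial_x,\partial_y)$. So all twelve vanish on $V$ by Lemma 3.1.

Suppose that all twelve are divisible by $z^n$, where $n\ge1$. Then $\Omega$, $\Theta$, $\tau$ are divisible by $z^n$. So are their $x$- and $y$-derivatives, and by (\ref{bi}) so are $d\Omega$, $d\Theta$, $d\tau$. Hence the right-hand sides of
\begin{align*}
\partial_z\Omega(\partial_x,\partial_y)&=d\Omega(\partial_x,\partial_y,\partial_z)-\partial_x\Omega(\partial_y,\partial_z)-\partial_y\Omega(\partial_z,\partial_x),\\
\partial_z\tau(\partial_i)&=d\tau(\partial_z,\partial_i)\qquad(i=1,2)
\end{align*}
are divisible by $z^n$, and the first formula holds for $\Theta$ as well. Thus the $z$-derivatives of the functions (\ref{tw}) are divisible by $z^n$. Since the functions vanish at $z=0$, they are divisible by $z^{n+1}$. By induction and analyticity, $\Omega$, $\Theta$, $\tau$ vanish on $W$.

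{\scshape Step 3} (integration). Both connections are now flat. So $X$ extends to an orthonormal solution of $dX=\omega X$ on $W$, and $h$ extends to a parallel field. As $a$ is parallel too, $h$ stays null and (\ref{lor}) persists. After shrinking $W$ we have $h=e^P(\cos\varphi,\sin\varphi,1)$ with $h_1h_2\ne0$. By (\ref{closed}) there is a map $f$ with $df=\sum h_iX_idx_i$. Since $dN=-\sum a_iX_idx_i$ and (\ref{lor}) holds, $f$ has the Guichard net defined by $\varphi$.

Conversely, the data of any such hypersurface solve (\ref{ev}), $dX=\omega X$ and $\nabla h=0$, by Proposition 2.2. They are therefore determined by their values on $V$. \eop

\section{Admissible pairs and surfaces in $S^3$}

In this section $g$ is a fixed conformally flat metric (\ref{g}) on $U$. We first realize every $w\in\R^5$ by a hypersurface, and then show that $w$ determines an admissible pair.

\hd{Theorem 2} {\it For every $w\in\R^5$ there are a discrete set $Z\subset U\setminus\{o\}$ and a hypersurface $f:U\setminus Z\to\R^4$ with the Guichard net $g$, such that $\varepsilon=1$ and $(P,P_x,P_y,P_z,\kappa_3)(o)=w$. The function $e^{-P}$ extends analytically to $U$ with zero set $Z$, and $Z$ is empty for almost every $w$.}

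\hd{Proof} {\scshape Step 1} (parallel fields). Take a conformal immersion $U\to S^3$. Its induced metric is $\sum r_i^2dx_i^2$ with $r=e^\rho(\cos\varphi,\sin\varphi,1)$. The function $\rho$ is analytic, because it solves the elliptic equation for constant scalar curvature.

In this proof, $\omega$ and $\nabla$ are formed from $\beta_{ij}=\partial_ir_j/r_i$ and $a=r$. These are the data of the unit sphere in $\R^4$ with its inward normal, so $\Omega=0$. In particular all $D_{ij}$ vanish. Since $\nabla r=0$, (\ref{bi}) and (\ref{curv}) give
\[
0=(\Theta r)_i=s_i\sum_{j\ne i}L_{ij}r_j\,dx_i\wedge dx_j .
\]
Hence all $L_{ij}$ vanish, and $\nabla$ is flat.

Let $n$ be the parallel field with $n(o)=m(o)$. Then $(r,n)$ satisfies the relations (\ref{lor}) for $(h,a)$, with $\varepsilon=1$. The associated null field $r^*$ is parallel by Lemma 2.1. For the parallel field $c=r^*-\frac12r$, (\ref{comp}) becomes
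\begin{equation}\label{rr}
n_in_j-r_ic_j-c_ir_j=r_ir_j\qquad(i\ne j).
\end{equation}

{\scshape Step 2} (a frame in Minkowski space). Consider the linear system
\begin{gather*}
dF=\sum r_iE_i\,dx_i,\qquad dF'=\sum c_iE_i\,dx_i,\qquad d\Sigma=-\sum n_iE_i\,dx_i,\\
dE_i=\sum_j\omega_{ij}E_j+(n_i\Sigma+c_iF+r_iF')\,dx_i .
\end{gather*}
We check that it is integrable. The first three right-hand sides are closed by (\ref{tor}), since $r,c,n$ are parallel. For the same reason the exterior derivative of the last one has no component along $\Sigma$, $F$ or $F'$. Its component along $E_j$ is
\[
d\omega_{ij}-\sum_l\omega_{il}\wedge\omega_{lj}+(n_in_j-r_ic_j-c_ir_j)\,dx_i\wedge dx_j ,
\]
which equals $\Omega_{ij}=0$ by (\ref{rr}).

We solve the system on $U$ with values in Minkowski space $\R^{5,1}$, whose product we denote by $(\,,)$. At $o$ we take $E_1,E_2,E_3,\Sigma$ orthonormal and orthogonal to null vectors $F,F'$ with $(F,F')=-1$. The system preserves these relations.

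{\scshape Step 3} (projection to $\R^4$). Let $q$ be a constant null vector, and write
\[
q=\sum p_iE_i-\kappa\Sigma+uF'+\mu F,\qquad \sum p_i^2+\kappa^2=2u\mu .
\]
We may prescribe the values of $u>0$, $p_1,p_2,p_3$ and $\kappa$ at $o$ freely. From $u=-(F,q)$ and $\kappa=-(\Sigma,q)$ we get $\partial_iu=-r_ip_i$ and $\partial_i\kappa=n_ip_i$.

The vectors $F$ and $q$ lie in the same half of the light cone. So $u\geq0$, and the zero set $Z$ of $u$ is the set where $F\in\R q$. It is discrete because $F,\partial_1F,\partial_2F,\partial_3F$ are independent. It is empty unless $q$ lies in the 4-dimensional subset $\R F(U)$ of the 5-dimensional light cone.

On $U\setminus Z$ put
\[
h=r/u,\qquad f=F/u,\qquad X_i=E_i+p_if,\qquad N=\Sigma-\kappa f .
\]
Then $f-f(o)$, $X_i$ and $N$ lie in $q^\perp$, the vectors $X_i,N$ are orthonormal, and
\[
\partial_if=h_iX_i,\qquad \partial_iN=-(n_i+\kappa h_i)X_i .
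\]
Project to the Euclidean 4-space $q^\perp/\R q$. The fields $h$ and $n+\kappa h$ satisfy (\ref{lor}) with $\varepsilon=1$, so we obtain a hypersurface with the Guichard net $g$. It has
\[
e^{-P}=e^{-\rho}u,\qquad \partial_iP=\partial_i\rho+h_ip_i,\qquad \kappa_3(o)=\kappa(o).
\]
Hence $(u,p_1,p_2,p_3,\kappa)(o)\mapsto w$ is a diffeomorphism from $\R_{>0}\times\R^4$ onto $\R^5$. \eop

\hd{Proposition 4.1} {\it An admissible pair on $V'\ni o$ is determined by $w$.}

\hd{Proof} Put $h=e^{\bar P}(\cos\varphi,\sin\varphi,1)$ and $a_i=\bar\kappa_ih_i$. Define $\beta_{ij}$ by (\ref{par}), with $\bar P,\bar P_z$ in place of $P,P_z$. Then (a), (b), (c) are the equations (\ref{fr}), so we have an initial configuration. By Lemma 3.1,
\begin{gather*}
\partial_xa_3=\beta_{13}a_1,\qquad \partial_ya_3=\beta_{23}a_2,\qquad
\partial_x\beta_{32}=\beta_{31}\beta_{12},\qquad \partial_y\beta_{31}=\beta_{32}\beta_{21},\\
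\partial_y\beta_{13}=\beta_{12}\beta_{23},\qquad
\partial_x\beta_{12}+\partial_y\beta_{21}=-\beta_{31}\beta_{32}-a_1a_2 .
\end{gather*}
All $\beta_{ij}$ and $a_i$ are analytic functions of $x$, $y$ and $Y=(\bar P,\bar P_x,\bar P_y,\bar P_z,\bar\kappa_3)$, and these functions depend only on $g$. Since $\sin\varphi\cos\varphi\ne0$, the six equations express, in this order,
\[
(\bar\kappa_3)_x,\quad(\bar\kappa_3)_y,\quad(\bar P_z)_x,\quad(\bar P_z)_y,\quad\bar P_{xy},\quad\tan\varphi\,\bar P_{xx}+\cot\varphi\,\bar P_{yy}
\]
as analytic functions of $(x,y,Y)$. The definition (\ref{k3}) does the same for $\tan\varphi\,\bar P_{xx}-\cot\varphi\,\bar P_{yy}$. Therefore $dY=A(x,y,Y)dx+B(x,y,Y)dy$, with $A$ and $B$ analytic and independent of the pair. By uniqueness for ordinary differential equations along paths, $Y(o)=w$ determines $Y$. \eop

\hd{Proof of Main Theorem 1} Let $f$ be the hypersurface that Theorem 2 gives for $w$. By Proposition 2.2, it is conformally flat and its frame satisfies (\ref{fr}) on each plane $z={\rm const}$. These are the equations (a), (b), (c) at height $z$. By part (3) of that proposition and (\ref{kap}), the functions $\bar\kappa_i$ of the pair $(P,P_z)|_{z=0}$ are the restrictions of the $\kappa_i$. So this pair is admissible and has parameter $w$.

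Together with Proposition 4.1, this proves that the map in (1) is a bijection. The map $\phi$ is singular at $o$ only if $\bar\kappa_3(o)$ equals $-(e^{-\bar P}\tan\varphi)(o)$ or $(e^{-\bar P}\cot\varphi)(o)$. This excludes two hypersurfaces of $\R^5$, and (1) follows.

Now take any admissible pair on $V'$, with parameter $w$. It agrees with $(P,P_z)$ near $o$. By analyticity $e^{-\bar P}=e^{-P}$ on all of $V'$. So $Z$ misses $V'$, and the two pairs agree on $V'$. The given frame and the frame of $f$ solve the same equation $dX=\omega X$ on $V'$, so they agree after an orthogonal transformation of $f$. This proves (2) and (3), apart from uniqueness. The extension is unique near $o$ by Theorem 1, and hence on the connected set $U\setminus Z$. \eop

\section{Surfaces in $S^3$ that generate hypersurfaces, and the dual}

In this section we show that (\ref{c1}) and (\ref{c2}) produce an initial configuration. The dual then comes from the second null line in $a^\perp$.

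\hd{Proof of Main Theorem 2} (1) The coordinates are curvature line coordinates, so $(X_3)_x=\beta_{31}X_1$ and $(X_3)_y=\beta_{32}X_2$ for some functions $\beta_{31},\beta_{32}$. Then $(X_1)_y$ is orthogonal to $X_1,X_3,\phi$, and $(X_2)_x$ is orthogonal to $X_2,X_3,\phi$. So (\ref{fr}) holds for suitable $\beta_{12},\beta_{21}$. The equation $\phi_{xy}=\phi_{yx}$ gives $(a_2)_x=\beta_{12}a_1$ and $(a_1)_y=\beta_{21}a_2$. Put
\[
h=e^{\bar P}(\cos\varphi,\sin\varphi,1),\qquad a_3=a_1\cos\varphi+a_2\sin\varphi,\qquad
\beta_{13}=\frac{\bar P_x}{\cos\varphi},\qquad\beta_{23}=\frac{\bar P_y}{\sin\varphi}.
\]
Then (\ref{c1}) gives (\ref{lor}). Differentiating (\ref{c1}) in $x$ and in $y$, and using (\ref{c2}), we obtain
\[
a_1\cos\varphi\,(\varphi_x-\beta_{12}+\beta_{13}\sin\varphi)=0,\qquad
a_2\sin\varphi\,(\varphi_y+\beta_{21}-\beta_{23}\cos\varphi)=0 .
\]
Since $\phi$ is an immersion, $a_1a_2\ne0$. So the first two lines of (\ref{par}) hold, and we have an initial configuration.

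Theorem 1 now gives $f$. It also gives uniqueness, because $X$ and $h$ determine the configuration. By Proposition 2.2, $f$ is conformally flat. Near $V$ we still have $a_1a_2\ne0$, so the maps $\phi^z$ are surfaces.

(2) By Proposition 2.2, $df^*=\sum h_i^*X_idx_i$ and $h^*$ is parallel. By (\ref{comp}),
\begin{equation}\label{hs}
h_1^*=\frac{a_1^2-1}{2h_1},\qquad h_2^*=\frac{a_2^2-1}{2h_2},\qquad h_3^*=\frac{a_3^2+1}{2h_3}>0 .
\end{equation}
As $h^*$ is null, we can write $h^*=e^{P^*}(\cos\varphi^*,\sin\varphi^*,1)$. Then (\ref{par}) holds for $(P^*,\varphi^*)$, and $a_3=a_1\cos\varphi^*+a_2\sin\varphi^*$. So $\nabla a=0$ and (\ref{nab}) give
\begin{align*}
(a_1)_x&=-\beta_{12}a_2+\beta_{13}a_3=-\varphi_x^*a_2+P_x^*a_1,\\
(a_2)_y&=-\beta_{21}a_1+\beta_{23}a_3=\varphi_y^*a_1+P_y^*a_2 .
\end{align*}
This is (\ref{c2}).

The unit vectors $(\cos\varphi,\sin\varphi)$ and $(\cos\varphi^*,\sin\varphi^*)$ are distinct, since $h$ and $h^*$ are independent. They have the same Euclidean product $a_3$ with $(a_1,a_2)\ne0$. Hence they are mirror images in the line spanned by $(a_1,a_2)$, and $a_1\sin\varphi^*-a_2\cos\varphi^*=-\varepsilon$.

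Finally, $(h^*,a)$ satisfies (\ref{lor}) and $dN=-\sum a_iX_idx_i$. So wherever $h_1^*h_2^*\ne0$, the map $f^*$ is a hypersurface with Gauss map $N$ and the Guichard net defined by $\varphi^*$. It is conformally flat by Proposition 2.2. The claims about the principal curvatures of $f$ and $f^*$ follow from (\ref{kap}). \eop

\hd{Remark} By (\ref{hs}), $f^*$ is singular exactly where $a_1^2=1$ or $a_2^2=1$, and this can happen. Take the Clifford torus, with its coordinates scaled so that $a_1=1$ and $a_2=2$. The constants $\bar P=0$ and $(\cos\varphi,\sin\varphi)=(-\frac45,-\frac35)$ satisfy (\ref{c1}) and (\ref{c2}), and $f^*$ is singular along $V$. The second pair satisfies (\ref{c1}) with $-\varepsilon$ and (\ref{c2}), but it has $\cos\varphi^*=0$ on $V$, so it defines no metric (\ref{g}) there. Thus the two provisos mentioned after Main Theorem 2 cannot be dropped.

\end{document}
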